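\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}

\def\R{{\mathbb R}}

\begin{document}

\title[Conjugacy of unitary representations]{A short proof that conjugacy of unitary representations is $F_{\sigma\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Effros, Hjorth and T\"ornquist proved that conjugacy of unitary representations is an $F_{\sigma\delta}$ equivalence relation. We give a short, self-contained proof of their theorem, for groups and for involutive Banach algebras. It needs no direct integrals, traces or classification of factors into types. Instead, the Russo--Dye theorem is used to turn almost isometric intertwiners into a Cauchy sequence.
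\end{abstract}

\maketitle

\section{Introduction}

Fix a separable complex Hilbert space $H$ of infinite dimension, and write $\mathcal B(H)$ for its algebra of bounded operators. For a countable discrete group $\Gamma$, let $\Rep(\Gamma,H)$ be the set of homomorphisms $\sigma:\gamma\mapsto\sigma_\gamma$ from $\Gamma$ to the unitary group of $H$. It carries the coarsest topology for which the maps
\begin{equation}\label{eq.eval}
\Rep(\Gamma,H)\to H:\sigma\mapsto\sigma_\gamma\xi\qquad(\gamma\in\Gamma,\ \xi\in H)
\end{equation}
are continuous, $H$ having its norm topology. Representations $\sigma$ and $\pi$ are \emph{conjugate}, in symbols $\sigma\simeq\pi$, when some unitary $U$ satisfies $U\sigma_\gamma=\pi_\gamma U$ for every $\gamma\in\Gamma$.

From the definition one sees only that $\simeq$ is analytic. Effros \cite[pp.~1163--1164]{effros} asked whether it is Borel, and Hjorth and T\"ornquist \cite{ht} settled the matter in a precise form.

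\begin{theorem}[Hjorth--T\"ornquist]\label{t.groups}
For every countable discrete group $\Gamma$, the relation $\simeq$ is an $F_{\sigma\delta}$ subset of $\Rep(\Gamma,H)^2$.
\end{theorem}

They also treated algebras. If $\Gamma$ is an involutive Banach algebra, take $\Rep(\Gamma,H)$ to consist of all $*$-homomorphisms $\Gamma\to\mathcal B(H)$, degenerate ones included, and define the topology and $\simeq$ as before.

\begin{theorem}[Hjorth--T\"ornquist]\label{t.algebras}
For every separable involutive Banach algebra $\Gamma$, the relation $\simeq$ is an $F_{\sigma\delta}$ subset of $\Rep(\Gamma,H)^2$.
\end{theorem}

The aim of this note is to give an elementary proof of both theorems. The argument in \cite{ht}, which is also sketched in \cite{tl}, has two parts. First, weak compactness shows that the existence of almost isometric contractive intertwiners from $\sigma$ to $\pi$ is an $F_{\sigma\delta}$ condition. We keep this idea. Second, one shows that $\sigma\simeq\pi$ if the condition holds in both directions, and this is where the work lies. In \cite{ht} it is done for factor representations by cases according to type, using traces and the comparison theory of projections. The general case is then obtained from the direct integral decompositions of representations and of intertwiners, and from the uniqueness of the central decomposition.

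We replace the second part by one observation. If $S$ and $T$ are almost isometric contractive intertwiners from $\sigma$ to $\pi$, then the contraction $TS^*$ commutes with $\pi$ and carries $S$ close to $T$. By the Russo--Dye theorem, some \emph{unitary} commuting with $\pi$ also carries $S$ close to $T$, and multiplying by a unitary leaves $S$ exactly as close to isometric as it was. Repeating this gives a Cauchy sequence whose limit is an isometric intertwiner, and the Schr\"oder--Bernstein argument finishes the proof.

The two tools just named are classical, and we include their short proofs. Beyond them we need only the weak compactness of the unit ball of $\mathcal B(H)$ and the continuous functional calculus. The limiting step has relatives in the operator algebra literature. The closest we know are Kadison's theorem that a norm limit of vector states is a vector state (see \cite{kadison} and \cite[\S 7.3]{kr}), and Araki's comparison \cite{araki} of the distance between two vector states with the distance between vectors representing them. Moving a vector by an operator from the commutant, so as to bring it near another vector, is a familiar device in that setting. Also related is Sherman's study \cite{sherman}, by dimension theory, of strong limits of equivalent projections. None of these results is used below.

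Section 2 fixes notation and proves the two classical lemmas. Section 3 contains the proof of Theorems \ref{t.groups} and \ref{t.algebras}, followed by remarks on its scope.

\section{Preliminaries}

From now on $\Gamma$ is as in either theorem. For a group we put $\gamma^*=\gamma^{-1}$, so that $\sigma_\gamma^*=\sigma_{\gamma^*}$ in both cases. Let $\mathcal B^1(H)$ be the set of contractions on $H$, that is, of operators of norm at most $1$. It is compact in the weak operator topology.

\subsection{Intertwiners and a norm}
Following \cite{ht}, for $\sigma,\pi\in\Rep(\Gamma,H)$ we write
$$
R_{\sigma,\pi}=\{T\in\mathcal B(H):(\forall\gamma\in\Gamma)\ T\sigma_\gamma=\pi_\gamma T\},
$$
and we put $R^1_{\sigma,\pi}=R_{\sigma,\pi}\cap\mathcal B^1(H)$ and $R_\pi=R_{\pi,\pi}$. Each $R_{\sigma,\pi}$ is a strongly closed linear space. If $T\in R_{\sigma,\pi}$ and $S\in R_{\pi,\rho}$, then $T^*\in R_{\pi,\sigma}$ and $ST\in R_{\sigma,\rho}$. In particular, $R_\pi$ is a unital C$^*$-algebra. We write $\sigma\precsim\pi$ if $R_{\sigma,\pi}$ contains an isometry.

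Fix an orthonormal basis $(e_i)_{i\geq1}$ of $H$, and define a real inner product and a norm on $\mathcal B(H)$ by
$$
[S,T]=\re\sum_{i\geq1}2^{-i}\langle Se_i,Te_i\rangle,\qquad \|T\|_2=[T,T]^{1/2}.
$$
Clearly $\|T\|_2\leq\|T\|$ and $\|xT\|_2\leq\|x\|\,\|T\|_2$ for all $x,T\in\mathcal B(H)$, and $\|uT\|_2=\|T\|_2$ if $u$ is unitary.

\begin{lemma}\label{l.basic}
(a) Every $S\in\mathcal B^1(H)$ satisfies $\|1-S^*S\|_2^2\leq 1-\|S\|_2^2$. In particular, if $\|S\|_2=1$ then $S$ is an isometry.

(b) $R^1_{\sigma,\pi}$ is complete with respect to $\|\cdot\|_2$.

(c) The set $\{(\sigma,\pi,T):T\in R^1_{\sigma,\pi}\}$ is closed in $\Rep(\Gamma,H)^2\times\mathcal B^1(H)$, where $\mathcal B^1(H)$ has the weak operator topology.
\end{lemma}

\begin{proof}
(a) Since $0\leq 1-S^*S\leq 1$, we have $(1-S^*S)^2\leq 1-S^*S$. Hence $\|(1-S^*S)e_i\|^2\leq 1-\|Se_i\|^2$. Multiply by $2^{-i}$ and sum.

(b) A Cauchy sequence in $R^1_{\sigma,\pi}$ converges at each $e_i$, and so converges strongly to an element of $R^1_{\sigma,\pi}$. By dominated convergence it also converges in $\|\cdot\|_2$.

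(c) The function $(T,\xi,\eta)\mapsto\langle T\xi,\eta\rangle$ is jointly continuous on $\mathcal B^1(H)\times H\times H$, because the operators are uniformly bounded. As the maps \eqref{eq.eval} are continuous, each equation
$$
\langle T\sigma_\gamma\xi,\eta\rangle=\langle T\xi,\pi_{\gamma^*}\eta\rangle\qquad(\gamma\in\Gamma,\ \xi,\eta\in H)
$$
defines a closed set of triples. Our set is the intersection of these.
\end{proof}

\subsection{Two classical facts}
The first is the theorem of Russo and Dye \cite{rd}, stated in dual form. The proof rests on Gardner's observation \cite{gardner} that a unitary plus an element of norm less than $1$ is a sum of two unitaries; see also \cite[\S 1]{hkp}.

\begin{lemma}[Russo--Dye]\label{l.rd}
Let $M$ be a unital C$^*$-algebra and $f:M\to\R$ a bounded real-linear functional. Then for every $x\in M$ with $\|x\|\leq1$,
$$
f(x)\leq\sup\{f(u):u\in M\text{ unitary}\}.
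$$
\end{lemma}

\begin{proof}
Call the supremum $m$. If $y\in M$ is an invertible contraction, then $v=y|y|^{-1}$ and $w=|y|+i(1-|y|^2)^{1/2}$ are unitaries in $M$ and $y=\frac12(vw+vw^*)$, so $f(y)\leq m$. If $\|x\|<1$ and $u$ is unitary, then $\frac12(u+x)=\frac12u(1+u^*x)$ is an invertible contraction, so $f(u)+f(x)\leq 2m$. Taking the supremum over $u$ gives $f(x)\leq m$. The case $\|x\|=1$ follows by continuity.
\end{proof}

The second is the Schr\"oder--Bernstein theorem of Murray and von Neumann \cite{mvn}, with its usual proof.

\begin{lemma}[Murray--von Neumann]\label{l.sb}
If $\sigma\precsim\pi$ and $\pi\precsim\sigma$, then $\sigma\simeq\pi$.
\end{lemma}

\begin{proof}
Take isometries $V\in R_{\sigma,\pi}$ and $W\in R_{\pi,\sigma}$, and let
$$
L=\bigoplus_{n\geq0}(WV)^n\big((WH)^\perp\big).
$$
The summands are orthogonal because $WV$ is an isometry with range in $WH$. They are invariant under every $\sigma_\gamma$, hence under every $\sigma_\gamma^*$, so the projection $p$ onto $L$ belongs to $R_\sigma$. From $L=(WH)^\perp\oplus WVL$ we get $L^\perp=W\big((VL)^\perp\big)$. Thus $V$ maps $L$ isometrically onto $VL$, and $W^*$ maps $L^\perp$ isometrically onto $(VL)^\perp$. Therefore $Vp+W^*(1-p)$ is a unitary in $R_{\sigma,\pi}$.
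\end{proof}

\section{The proof}

We begin with the relation that expresses the existence of almost isometric intertwiners, and compute its complexity by the compactness argument of \cite{ht}.

\begin{definition}
For $\sigma,\pi\in\Rep(\Gamma,H)$, let
$$
A(\sigma,\pi)\iff\sup\{\|T\|_2:T\in R^1_{\sigma,\pi}\}=1.
$$
\end{definition}

\begin{lemma}\label{l.complexity}
The relation $A$ is $F_{\sigma\delta}$.
\end{lemma}

\begin{proof}
By Parseval's identity, $\|T\|_2^2=\sum_{i,j}2^{-i}|\langle Te_i,e_j\rangle|^2$. So $A(\sigma,\pi)$ holds if and only if
$$
(\forall n\geq1)(\exists k\geq1)(\exists T\in\mathcal B^1(H))\ \Big(T\in R^1_{\sigma,\pi}\ \wedge\ \sum_{i,j\leq k}2^{-i}|\langle Te_i,e_j\rangle|^2\geq1-\frac1n\Big).
$$
For fixed $n$ and $k$, the condition in the large parentheses defines a closed set of triples $(\sigma,\pi,T)$, by Lemma \ref{l.basic}(c) and the weak continuity of the finite sum. Its projection along the compact space $\mathcal B^1(H)$ is closed. Hence $A$ is a countable intersection of countable unions of closed sets.
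\end{proof}

Both main theorems will follow once we know that the supremum in the definition of $A$, when it equals $1$, is attained.

\begin{theorem}\label{t.main}
For all $\sigma,\pi\in\Rep(\Gamma,H)$, we have $A(\sigma,\pi)$ if and only if $\sigma\precsim\pi$.
\end{theorem}

The key step is that an almost isometric intertwiner can be improved as much as we like, at a cost that depends only on its initial defect.

\begin{lemma}\label{l.improve}
Assume $A(\sigma,\pi)$, let $\varepsilon,\delta>0$, and let $T\in R^1_{\sigma,\pi}$ satisfy $\|T\|_2^2>1-\varepsilon$. Then there is $T'\in R^1_{\sigma,\pi}$ with
$$
\|T'\|_2^2>1-\delta\qquad\text{and}\qquad\|T'-T\|_2^2<2\varepsilon.
$$
\end{lemma}

\begin{proof}
For any $S\in R^1_{\sigma,\pi}$, the Cauchy--Schwarz inequality and Lemma \ref{l.basic}(a) give
$$
\|T\|_2^2-[TS^*S,T]=[T(1-S^*S),T]\leq\|1-S^*S\|_2\leq(1-\|S\|_2^2)^{1/2}.
$$
Since $A(\sigma,\pi)$ holds, we can therefore choose $S\in R^1_{\sigma,\pi}$ with $\|S\|_2$ so close to $1$ that
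$$
\|S\|_2^2>1-\delta\qquad\text{and}\qquad[TS^*S,T]>1-\varepsilon.
$$
Now $TS^*$ is a contraction in $R_\pi$. Lemma \ref{l.rd}, applied to the bounded real-linear functional $f(x)=[xS,T]$ on $R_\pi$, yields a unitary $u\in R_\pi$ with $[uS,T]>1-\varepsilon$. Let $T'=uS$. Then $T'\in R^1_{\sigma,\pi}$ and $\|T'\|_2=\|S\|_2$, while
\[
\|T'-T\|_2^2\leq 2-2[T',T]<2\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
An isometry $T$ has $\|T\|_2=1$, so $\sigma\precsim\pi$ implies $A(\sigma,\pi)$. Conversely, assume $A(\sigma,\pi)$. Pick $T_1\in R^1_{\sigma,\pi}$ with $\|T_1\|_2^2>1-\frac14$, and use Lemma \ref{l.improve} repeatedly to obtain $T_n\in R^1_{\sigma,\pi}$ with
$$
\|T_n\|_2^2>1-4^{-n}\qquad\text{and}\qquad\|T_{n+1}-T_n\|_2^2<2\cdot4^{-n}
$$
for all $n\geq1$. This sequence is Cauchy, so by Lemma \ref{l.basic}(b) it has a limit $T\in R^1_{\sigma,\pi}$. Since $\|T\|_2=1$, Lemma \ref{l.basic}(a) shows that $T$ is an isometry.
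\end{proof}

\begin{proof}[Proof of Theorems \ref{t.groups} and \ref{t.algebras}]
By Lemma \ref{l.sb} and Theorem \ref{t.main},
$$
\sigma\simeq\pi\iff\sigma\precsim\pi\ \wedge\ \pi\precsim\sigma\iff A(\sigma,\pi)\wedge A(\pi,\sigma).
$$
The last condition is $F_{\sigma\delta}$ by Lemma \ref{l.complexity}.
\end{proof}

\begin{remark}
Hjorth and T\"ornquist work with a relation $S_0(\sigma,\pi)$, which says that for every finite set of vectors, some element of $R^1_{\sigma,\pi}$ preserves their inner products to within any prescribed error. Taking the vectors $e_1,\ldots,e_n$ shows that $S_0$ implies $A$, and $\precsim$ obviously implies $S_0$. By Theorem \ref{t.main} the three relations coincide. So we also recover their criterion that $\sigma\simeq\pi$ exactly when $S_0(\sigma,\pi)$ and $S_0(\pi,\sigma)$ both hold.

The bound $F_{\sigma\delta}$ cannot be lowered in general. It is shown in \cite[\S 3]{ht} that $\simeq$ is $\mathbf\Pi^0_3$-complete whenever $\Gamma$ has uncountably many pairwise disjoint factor representations.
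\end{remark}

\begin{remark}
All that we used about representations was the identity $\sigma_\gamma^*=\sigma_{\gamma^*}$ and the continuity of the maps \eqref{eq.eval}. Countability and separability of $\Gamma$ played no part. The proof therefore applies unchanged in the setting of Effros's question, namely to the strongly continuous unitary representations of a second countable locally compact group, with the topology of strong convergence uniformly on compact sets.
\end{remark}

\end{document}
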